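\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[text={14.6cm,22cm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\begin{document}

\title[Sharp uniqueness conditions for a FSI problem]{Sharp conditions for the uniqueness of the equilibrium of a body immersed in a 2D laminar flow}
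\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rigid body slides vertically in a planar channel, under the lift of a stationary Navier-Stokes flow and a restoring force. Bocchi and Gazzola proved that small flows have a unique equilibrium if the restoring force blows up like $\eps^{-3/2}$ at distance $\eps$ from a wall at rest, and like $\eps^{-3}$ near a moving wall. We show that no blow-up is needed at a wall at rest, and that $\eps^{-2}$ is the exact rate needed at a moving wall: it suffices for all bodies, and for any weaker force uniqueness fails for some smooth convex body. We also give an explicit uniqueness criterion for each single body, and we prove that equilibria exist at every Reynolds number. These results follow from an expansion of the lift near collision, with bounded remainder, valid for all bodies of class $W^{2,\infty}$ and all Reynolds numbers.\\
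\textbf{Mathematics Subject Classification:} 35Q35, 76D05, 76D08, 74F10.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $R=(-L,L)\times(-H,H)$, with $L>H>0$, and let $B\subset R$ be a compact rigid body of class $W^{2,\infty}$. The body may only translate vertically, and we write $B_h=B+he_2$. The region $\Omega_h=R\setminus B_h$ is occupied by a fluid of viscosity $\mu>0$, whose velocity $u$ and pressure $p$ solve
\begin{equation}\label{NS}
-\mu\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0\qquad\text{in }\Omega_h .
\end{equation}
The flow is driven by an inflow, an outflow and, possibly, a tangential motion of the horizontal walls. All these data are proportional to a parameter $\lambda\ge0$, which plays the role of the Reynolds number. An equilibrium configuration of this fluid-structure-interaction (FSI) problem is a position $h$, together with a flow, for which the lift on $B_h$ equals a given restoring force $f(h)$.

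Symmetric versions of this problem were studied in \cite{BGG,BBGGP}. Without any symmetry, Bocchi and Gazzola \cite[Theorem 3.1]{BG} proved that there is exactly one equilibrium for small $\lambda$, provided that $f$ is strongly increasing and blows up when the distance $\eps$ between the body and a wall tends to zero. They require $|f|\gtrsim\eps^{-3/2}$ at a wall at rest and $|f|\gtrsim\eps^{-3}$ at a moving wall. These are the rates in their upper bound for the lift, and they expect that the assumption can be weakened. Note that it excludes a linear spring. To our knowledge, the closest later result is due to Bonheure, Hillairet, Patriarca and Sperone \cite{BHPS}. For an \emph{ellipse} in a small Poiseuille flow between walls \emph{at rest}, they prove return to equilibrium in the evolution problem, under restoring forces which do not blow up.

In the present paper we find the optimal assumption on $f$. {\it At a wall at rest the lift stays bounded, whatever the body, and no growth of $f$ is needed. At a moving wall, uniqueness holds for all bodies if and only if $|f|\gtrsim\eps^{-2}$.} For a single body we obtain a criterion in terms of two explicit integrals of its profile. This criterion is necessary and sufficient for all analytic bodies, among others; in general it leaves out one borderline value, see Remark \ref{rem-border}.

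In Section \ref{sec-fluid} we study the flow around a fixed body. We show that it is unique for $\lambda$ below a threshold which does not depend on $h$, even if the walls move, see Theorem \ref{th-fluid}. In this case the thresholds in \cite{BG,BG2} depend on the distance from the wall. The solenoidal extension that we use is, in the gap, the cubic stream function of Reynolds' lubrication theory \cite{Rey}. The use of such functions near collision comes from \cite{Hil,GVH,HK}, and the optimization of their additive constant from \cite{BHPS}.

In Section \ref{sec-FSI} we state the main results, Theorems \ref{th-main} and \ref{th-body}, together with the existence of equilibria for all $\lambda$, Theorem \ref{th-exist}. For a spring-mounted body in the whole space, where there are no walls, existence for all $\lambda$ is proved in \cite{BGP}. Our three theorems rest on an expansion of the lift, Theorem \ref{th-lift}, which is proved in Section \ref{sec-lift}. Its terms correspond to the Reynolds equation with slope and inertia corrections. Such corrections are known for thin films, see \cite{TB,NV,Tav}, and near-contact asymptotics are available for specific shapes of the gap, see \cite{HK,LXZ,LZ,Rob}. What is new here is a \emph{bounded} remainder, for any solution at any Reynolds number, and with no assumption on the contact set, which may be degenerate, a segment or a Cantor set. The key step is an energy estimate weighted by the inverse of the width of the gap.

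The main theorems are proved in Section \ref{sec-proof}. Section \ref{sec-sym} deals with symmetric bodies. In Section \ref{sec-appl} we compute the exact thresholds for two classes of shapes, including the cross-section of the deck of a bridge.

\section{Fluid boundary-value problem}\label{sec-fluid}

Throughout the paper, $B\subset R$ is the closure of a simply connected domain of class $W^{2,\infty}$, and
\[
\delta_b:=-\min_Bx_2>0,\qquad \delta_t:=\max_Bx_2>0,\qquad \tau:=\max_B|x_1|<L .
\]
In \cite{BG} the origin is the barycenter of $B$; we do not need this normalization. The admissible positions are $h\in\cH:=(-H+\delta_b,H-\delta_t)$. We call $\Gamma_b,\Gamma_t,\Gamma_l,\Gamma_r$ the bottom, top, left and right sides of $R$. The distances of $B_h$ from $\Gamma_b$ and $\Gamma_t$ are
\[
\eps_b(h)=H-\delta_b+h,\qquad\eps_t(h)=H-\delta_t-h .
\]
Let $U_b,U_t\in\mathbb R$ and let $V_{\rm in},V_{\rm out}\in W^{2,\infty}(-H,H)$ have the same integral, be equal to $U_b$ at $-H$ and be equal to $U_t$ at $H$. For $\lambda\geq0$ we consider
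\begin{equation}\label{BVP}
\begin{gathered}
-\mu\Delta u+u\cdot\nabla u+\nabla p=0,\quad\nabla\cdot u=0\quad\text{in }\Omega_h,\qquad u_{|\partial B_h}=0,\\
u_{|\Gamma_b}=\lambda U_be_1,\quad u_{|\Gamma_t}=\lambda U_te_1,\quad u_{|\Gamma_l}=\lambda V_{\rm in}e_1,\quad u_{|\Gamma_r}=\lambda V_{\rm out}e_1 .
\end{gathered}
\end{equation}
The setting of \cite[Theorem 3.1]{BG} is $U_b=0$, $U_t\in\{0,1\}$. We extend $u$ by zero in $B_h$ and we put
\[
\cN(u;w):=\mu\int_R\nabla u:\nabla w+\int_R(u\cdot\nabla u)\cdot w .
\]
With $\nabla^\perp=(\partial_2,-\partial_1)$, the solenoidal fields of $H^1_0(R)$ which vanish in $B_h$ are the fields $\nabla^\perp\varphi$ with
\[
\varphi\in\cV_h:=\{\varphi\in H^2_0(R):\ \varphi\text{ is constant in }B_h\}.
\]
We denote this constant by $q(\varphi)$.

\begin{definition}
A solution to \eqref{BVP} is a solenoidal field $u\in H^1(R)$ which vanishes in $B_h$, has the prescribed trace on $\partial R$, and satisfies $\cN(u;\nabla^\perp\varphi)=0$ for all $\varphi\in\cV_h$.
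\end{definition}

In the setting of \cite{BG}, these solutions and their pressures belong to $H^2(\Omega_h)\times H^1(\Omega_h)$, see \cite[Theorem 2.2 and Remark 2.3]{BG}. Hence our statements also apply to the strong solutions considered there. We never use this regularity.

The two profiles of the body are the functions
\[
g_b(x):=\inf\{\delta_b+x_2:(x,x_2)\in B\},\qquad g_t(x):=\inf\{\delta_t-x_2:(x,x_2)\in B\},
\]
with $\inf\emptyset=+\infty$. They are lower semicontinuous and have minimum $0$. At a lowest (highest) point of $B$ the tangent is horizontal, and $B$ is locally the epigraph (hypograph) of a $W^{2,\infty}$ function. By compactness, there exists $0<a_0\le\min\{\eps_b(0),\eps_t(0)\}$ such that, for $j\in\{b,t\}$, the function $g_j$ is of class $W^{2,\infty}$ and describes $\partial B$ in this way on a neighborhood of $\{g_j\le2a_0\}$. For $a\in(0,a_0]$ we introduce the open sets
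\[
I_j:=\{x:\ g_j(x)<a\}\subset[-\tau,\tau].
\]

We write $\|\cdot\|$ for the norm of $L^2(R)$. Positive constants are denoted by $C$ and $c$. They may depend on $\mu$, $R$, $B$, $a$, on the boundary data and on an upper bound $\lambda_0$ for $\lambda$, but never on $h$, $\lambda$ or the solution.

\begin{theorem}\label{th-fluid}
Problem \eqref{BVP} has a solution for all $\lambda\ge0$ and $h\in\cH$. For any $\lambda_0>0$, all the solutions with $\lambda\le\lambda_0$ satisfy
\begin{equation}\label{energy}
\|\nabla u\|\le C\big(1+|U_b|\,\eps_b(h)^{-1/2}+|U_t|\,\eps_t(h)^{-1/2}\big)\lambda .
\end{equation}
Moreover, there exists $\Lambda>0$, independent of $h$, such that the solution is unique for $\lambda<\Lambda$.
\end{theorem}

\begin{proof}
Existence is Leray's classical theorem \cite[Theorem IX.4.1]{Galdi}, since the flux through each component of $\partial\Omega_h$ vanishes. We prove the other claims in several steps.

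\smallskip\noindent{\it Far from the walls.} Let $\varrho=\operatorname{dist}(\cdot,\partial R)$. The one-dimensional Hardy inequality gives $\|v/\varrho\|\le2\|\nabla v\|$ in $H^1_0(R)$. Let $s$ be a Lipschitz solenoidal field which vanishes in $B_h$ and has the same trace as $u$ on $\partial R$, and let $v=u-s$. From $\cN(u;v)=0$ we get
\[
\mu\|\nabla v\|^2=-\mu\int_R\nabla s:\nabla v-\int_R(s\cdot\nabla s)\cdot v+\int_R(v\cdot\nabla v)\cdot s .
\]
Therefore, by the Hardy inequality,
\begin{equation}\label{leray}
\varrho|s|\le\frac\mu4\ \text{ in }R\quad\Longrightarrow\quad\frac\mu2\|\nabla v\|^2\le\mu\Big|\int_R\nabla s:\nabla v\Big|+\Big|\int_R(s\cdot\nabla s)\cdot v\Big| .
\end{equation}
Take a smooth function $\chi_0(x_1)$, equal to $1$ near $-L$ and to $0$ near $L$, and set
\[
\Psi:=\chi_0(x_1)\int_{-H}^{x_2}V_{\rm in}+(1-\chi_0(x_1))\int_{-H}^{x_2}V_{\rm out}.
\]
Then $\lambda\nabla^\perp\Psi=u$ on $\partial R$. For $r>0$, let $\theta_r\in C^\infty(\overline R;[0,1])$ be Hopf's cut-off \cite[Section III.6]{Galdi}: it equals $1$ near $\partial R$, it vanishes where $\varrho\ge r$, and $\varrho|\nabla\theta_r|\le r$. If $h$ ranges in a compact set $\cK\subset\cH$, we may apply \eqref{leray} to $s=\lambda\nabla^\perp(\theta_r\Psi)$, with $r$ small and depending only on $\cK$ and $\lambda_0$. We obtain
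\begin{equation}\label{far}
\|\nabla u\|\le C_\cK\lambda\qquad\text{for }h\in\cK,\ \lambda\le\lambda_0 .
\end{equation}

\noindent{\it Geometry of the gap.} Up to the reflection $x_2\mapsto-x_2$, it remains to consider the case $\eps:=\eps_b(h)\le a$, where $a\le a_0$ will be fixed below. We use the coordinates $x=x_1$, $y=x_2+H$ and we write $U=U_b$, $I=I_b$. Fix a smooth function $\beta$ with $0\le\beta'\le1$, such that $\beta(t)=t$ for $t\le1$ and $\beta$ is constant on $[2,+\infty]$. Put
\[
g:=a\,\beta(g_b/a)\in W^{2,\infty}(\mathbb R),\qquad d:=\eps+g,\qquad G:=\{(x,y):\ x\in I,\ 0<y<d(x)\}.
\]
Then $0\le g\le\min\{g_b,2a\}$, $g=g_b$ in $I$ and $g\ge a$ outside $I$. Also, $\|g'\|_\infty$ is bounded independently of $a$. In particular $B_h\subset\{y\ge d(x)\}$, and $G$ is bounded above by $\partial B_h$. Let $J_k:=\int_Id^{-k}\dd x$. We have
\begin{equation}\label{geom}
|d''|\le C,\qquad |d'|^2\le Cd,\qquad J_3\ge c\,\eps^{-5/2}.
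\end{equation}
Indeed, any nonnegative function on $\mathbb R$ satisfies $|g'|^2\le2\|g''\|_\infty g$, and $g<\eps$ on an interval of length $c\sqrt\eps$ around a zero of $g$.

We write $\|\cdot\|_G$ for the norm of $L^2(G)$ and we record three elementary facts. First, the Poincar\'e inequality on vertical segments gives
\begin{equation}\label{poinc}
\|d^{\alpha-1}z\|_G\le\|d^{\alpha}z_y\|_G\qquad\text{if }\alpha\in\mathbb R,\ z\in H^1(R),\ z_{|\Gamma_b}=0 .
\end{equation}
Second, if $\psi,\varphi\in H^2(R)$ and one of them is in $H^2_0(R)$, two integrations by parts in the mixed term give
\begin{equation}\label{mixed}
\int_RD^2\psi:D^2\varphi=\int_R\psi_{yy}\varphi_{yy}+\int_R\psi_{xx}(2\varphi_{yy}+\varphi_{xx}).
\end{equation}
Third, if $\Pi$ is a cubic polynomial, $z\in H^2(0,d)$ and $z(0)=z'(0)=z'(d)=0$, then
\begin{equation}\label{cubic}
\int_0^d\Pi''z''\dd y=-\Pi'''z(d).
\end{equation}
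For a.e.\ $x\in I$, this applies to $z=\varphi(x,\cdot)$ with $\varphi\in\cV_h$, and then $z(d)=q(\varphi)$.

\smallskip\noindent{\it A solenoidal extension.} Let
\[
S(\eta)=\eta(1-\eta)^2,\qquad P(\eta)=3\eta^2-2\eta^3\qquad(0\le\eta\le1),
\]
and extend them by $S=0$, $P=1$ for $\eta\ge1$. Fix $\chi\in C^\infty(\overline R)$, equal to $1$ for $|x|\le\tau$, $y\le H+\delta_t$, and vanishing near $\Gamma_l\cup\Gamma_r\cup\Gamma_t$. Note that $\chi=1$ in $G\cup B_h$. For $Q\in\mathbb R$ we define
\[
\Theta:=\chi P(y/d)\in\cV_h,\qquad\psi^Q:=\lambda\theta_a(1-\chi)\Psi+\lambda U\chi\,d\,S(y/d)+Q\,\Theta .
\]
Then $\psi^Q\in W^{2,\infty}(R)$, $\psi^Q=Q$ in $B_h$, and $s:=\nabla^\perp\psi^Q$ has the same trace as $u$ on $\partial R$. In $R\setminus G$, the functions $\Theta$ and $\psi^Q$ and their derivatives up to order two are bounded by $C$ and $C(\lambda+|Q|)$, respectively. In $G$ we have $\psi^Q=\lambda UdS(y/d)+QP(y/d)$. Hence, setting $m(x):=\lambda|U|+|Q|/d(x)$ and using \eqref{geom}, we find for $i+k\le2$
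\begin{equation}\label{point}
|\partial_x^i\partial_y^k\Theta|\le Cd^{-i/2-k},\qquad|\partial_x^i\partial_y^k\psi^Q|\le Cm\,d^{1-i/2-k}\qquad\text{in }G .
\end{equation}
In particular, $|s|\le Cm$, $|(s\cdot\nabla s)_1|\le Cm^2d^{-1/2}$ and $|(s\cdot\nabla s)_2|\le Cm^2$ in $G$. Since $\psi^Q_{yyy}=6\lambda Ud^{-2}-12Qd^{-3}$ in $G$, from \eqref{cubic} we also get
\begin{equation}\label{reyn}
\int_G\psi^Q_{yy}\varphi_{yy}=q(\varphi)\,(12QJ_3-6\lambda UJ_2)\qquad\forall\varphi\in\cV_h .
\end{equation}
We will only use values of $Q$ such that
\begin{equation}\label{adm}
|Q|\le C\lambda J_3^{-1/3}.
\end{equation}
For these values $\int_Im^3\le C\lambda^3$ and, by \eqref{geom}, $|Q|\le C\lambda\eps^{5/6}$. Thus
\begin{equation}\label{mbounds}
\int_Im^2\le C\lambda^2,\qquad m^2d\le C\lambda^2 .
\end{equation}
Together with \eqref{point}, this gives
\begin{equation}\label{resid}
\|d^{-1/2}\psi^Q_{xx}\|_G^2\le C\int_Im^2\le C\lambda^2,\qquad\|d^{1/2}s\cdot\nabla s\|_G^2\le C\int_Im^4d\le C\lambda^4 .
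\end{equation}

\noindent{\it Energy estimate.} We first take $Q=Q_0:=\lambda UJ_2/(2J_3)$, so that \eqref{reyn} vanishes. The H\"older inequality $J_2\le CJ_3^{2/3}$ shows that $Q_0$ satisfies \eqref{adm}. Moreover, $|Q_0|\le\lambda|U|a$ because $d\le2a$ in $I$.

We claim that $\varrho|s|\le C_*\lambda a$, with $C_*$ \emph{independent of $a$}. For the first term of $\psi^{Q_0}$ this follows from the properties of $\theta_a$. The second term has gradient of order $\lambda$ and is supported in $\{y\le3a\}$. For the third, $\varrho|\nabla\Theta|$ is bounded. This proves the claim. We now fix any $a\le a_0$ such that $C_*\lambda_0a\le\mu/4$.

Write $u=s+v$ with $v=\nabla^\perp\varphi$ and $\varphi\in\cV_h$. By \eqref{mixed}, \eqref{reyn}, \eqref{resid} and \eqref{poinc}, the right-hand side of \eqref{leray} is at most $C\lambda\|\nabla v\|$. Hence
\begin{equation}\label{vbound}
\|\nabla v\|=\|D^2\varphi\|\le C\lambda .
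\end{equation}
By \eqref{point} and $J_2^2\le J_1J_3$,
\[
\|\nabla s\|^2\le C(\lambda^2+\lambda^2U^2J_1+Q_0^2J_3)\le C\lambda^2(1+U^2/\eps).
\]
These two bounds and \eqref{far} prove \eqref{energy}.

For later use, we replace $Q_0$ by the true flux $Q=Q_0+q(\varphi)$ through the gap. Since $q(\varphi)=\int_0^d(d-y)\varphi_{yy}\dd y$ for a.e.\ $x\in I$, we have $q(\varphi)^2J_3\le\|\varphi_{yy}\|^2\le C\lambda^2$. As $J_3\ge c$, this $Q$ satisfies \eqref{adm} as well. Also, $\|D^2\Theta\|^2\le CJ_3$ by \eqref{point}. Setting $\zeta=\varphi-q(\varphi)\Theta$, we conclude that
\begin{equation}\label{decomp}
u=\nabla^\perp(\psi^Q+\zeta),\qquad\zeta\in H^2_0(R),\quad\zeta=0\text{ in }B_h,\quad\|D^2\zeta\|\le C\lambda .
\end{equation}

\noindent{\it Uniqueness.} Take $\lambda_0=1$. By the previous steps, for all $h\in\cH$ any solution can be written as $u=s+v$ with $\varrho|s|\le C\lambda$, $v\in H^1_0(R)$ and $\|\nabla v\|\le C\lambda$. If $u+z$ is another solution, then
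\[
\mu\|\nabla z\|^2=\int_R(z\cdot\nabla z)\cdot(s+v)\le C\lambda\|\nabla z\|^2
\]
by the Hardy and Sobolev inequalities. So $z=0$ if $\lambda<\Lambda:=\min\{1,\mu/C\}$.
\end{proof}

\section{Equilibrium configurations of a FSI problem}\label{sec-FSI}

The lift exerted by a strong solution is $-e_2\cdot\int_{\partial B_h}\mathbb T(u,p)n$, where $\mathbb T$ is the stress tensor and $n$ points into $B_h$. As in \cite[(4.2)]{BG}, an integration by parts turns it into
\begin{equation}\label{lift}
\cL(\lambda,h)=\cN(u;\nabla^\perp\varphi),\qquad\varphi\in H^2_0(R),\quad\varphi-x_1\text{ constant in }B_h .
\end{equation}
We take \eqref{lift} as the definition; it does not depend on the choice of $\varphi$. When \eqref{BVP} has several solutions, an inequality involving $\cL(\lambda,h)$ is meant to hold for each of them.

We assume that the restoring force $f\in C^0(\cH)$ satisfies $f(0)=0$ and that, for some $\gamma>0$ and some $h_0>0$ with $\pm h_0\in\cH$,
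\begin{equation}\label{f}
\frac{f(h_1)-f(h_2)}{h_1-h_2}\ge\gamma\ \text{ for }-h_0\le h_2<h_1\le h_0,\qquad\operatorname{sgn}(h)f(h)\ge\gamma h_0\ \text{ for }|h|\ge h_0 .
\end{equation}
This is weaker than the strong monotonicity in all of $\cH$ assumed in \cite[(3.2)]{BG}. The FSI problem consists in finding $h\in\cH$ and $u$ such that
\begin{equation}\label{FSI}
u\text{ solves \eqref{BVP}}\qquad\text{and}\qquad f(h)=\cL(\lambda,h).
\end{equation}
We are interested in the property
\begin{equation}\label{U}\tag{U}
\text{there is $\Lambda_1>0$ such that \eqref{FSI} has exactly one solution for each $\lambda\in[0,\Lambda_1)$.}
\end{equation}
To treat both walls at once, we set $\sigma_b=-1$, $\sigma_t=1$. For $j\in\{b,t\}$ we view the force as a function of the distance from $\Gamma_j$:
\[
F_j(\eps_j(h)):=\sigma_jf(h)\ge\gamma h_0\qquad\text{for }\sigma_jh\ge h_0 .
\]
Our main result identifies the forces which give uniqueness for all bodies.

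\begin{theorem}\label{th-main}
Let $f$ satisfy \eqref{f} and consider the condition
\begin{equation}\label{growth}
\liminf_{\eps\to0}\ \eps^2F_j(\eps)>0\qquad\text{for each }j\in\{b,t\}\text{ such that }U_j\ne0,
\end{equation}
which is void if both walls are at rest.
\begin{itemize}
\item[(i)] If \eqref{growth} holds, then \eqref{U} holds. The equilibrium position $\mathfrak h(\lambda)$ is Lipschitz continuous for small $\lambda$, and $\mathfrak h(0)=0$.
\item[(ii)] If \eqref{growth} fails, there is a convex body of class $C^\infty$, with the same $\delta_b$ and $\delta_t$, for which \eqref{FSI} has at least two solutions for every sufficiently small $\lambda>0$.
\end{itemize}
\end{theorem}

For a given body, much less than \eqref{growth} may suffice. Fix any $a\in(0,a_0]$. For $j\in\{b,t\}$ and $\eps>0$, let $d=\eps+g_j$ and define the point $\bar x=\bar x_j(\eps)\in[-\tau,\tau]$ by
\begin{equation}\label{xbar}
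\int_{I_j}(x-\bar x)\,\frac{1+\frac45|d'|^2}{d^3}\dd x=0 .
\end{equation}
Then put
\begin{equation}\label{AM}
\cA_j(\eps):=6\int_{I_j}(x-\bar x)\,\frac{1+\frac8{15}|d'|^2}{d^2}\dd x,\qquad\cM_j(\eps):=\frac17\int_{I_j}\log\frac{\eps+a}{d}\dd x>0 .
\end{equation}
These functions depend only on the shape of the body. They enter our criterion through the numbers
\[
\vartheta_j:=\lim_{N\to\infty}\ \sup\Big\{\frac{\mu^2\cA_j(\eps)^2}{4\cM_j(\eps)F_j(\eps)}\ :\ U_j\cA_j(\eps)\ge NF_j(\eps)\Big\}\in[0,+\infty],
\]
where $\eps$ ranges in the domain of $F_j$ and $\sup\emptyset=0$. In particular,
\begin{equation}\label{crit}
\limsup_{\eps\to0}\frac{U_j\cA_j(\eps)}{F_j(\eps)}<+\infty
\end{equation}
implies that $\vartheta_j=0$.

\begin{theorem}\label{th-body}
Let $f$ satisfy \eqref{f}.
\begin{itemize}
\item[(i)] If $\vartheta_b<1$ and $\vartheta_t<1$, then the conclusions of Theorem \ref{th-main}(i) hold.
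\item[(ii)] If $\vartheta_j>1$ for some $j$, then \eqref{U} fails.
\item[(iii)] If $\limsup_{\eps\to0}U_j\cA_j/(F_j+\cM_j)=+\infty$ for some $j$, then \eqref{FSI} has at least two solutions for every sufficiently small $\lambda>0$.
\end{itemize}
Consequently, if $\cM_j=O(F_j)$ at each moving wall, then \eqref{U} holds if and only if \eqref{crit} holds for $j=b$ and $j=t$.
\end{theorem}

\begin{remark}\label{rem-border}
The function $\cM_j$ is bounded if $\log g_j\in L^1(I_j)$, for instance if $\partial B$ is analytic. For such bodies the last statement of Theorem \ref{th-body} applies to every $f$. It also applies to every body if $F_j\ge c|\log\eps|$. In the remaining cases, we leave open only the borderline $\max\{\vartheta_b,\vartheta_t\}=1$. Multiplying $f$ by a constant divides $\vartheta_j$ by that constant, so this occurs for at most one multiple of a given force.
\end{remark}

For existence alone, $\lambda$ need not be small.

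\begin{theorem}\label{th-exist}
Let $f$ satisfy \eqref{f}. Assume that $F_j$ is unbounded if $U_j=0$, and that $\limsup_{\eps\to0}\eps^2F_j(\eps)>0$ if $U_j\ne0$. Then \eqref{FSI} has a solution for every $\lambda\ge0$.
\end{theorem}

In particular, this holds under the assumptions of \cite[Theorem 3.1]{BG}. The three theorems are proved in Section \ref{sec-proof}. They are consequences of the following description of $\sigma_j\cL$, which is the force pushing the body towards $\Gamma_j$.

\begin{theorem}\label{th-lift}
Let $\lambda_0>0$ and $j\in\{b,t\}$. For all $\lambda\in[0,\lambda_0]$, all $h\in\cH$ with $\sigma_jh\ge0$ and all solutions to \eqref{BVP},
\begin{equation}\label{expansion}
\Big|\sigma_j\cL(\lambda,h)-\mu\lambda U_j\cA_j(\eps_j(h))+\lambda^2U_j^2\cM_j(\eps_j(h))\Big|\le C\lambda .
\end{equation}
Moreover, $\cA_j(\eps)=o(\eps^{-2})$ and $\cM_j(\eps)=O(|\log\eps|)$ as $\eps\to0$.
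\end{theorem}

Thus the lift is bounded near a wall at rest. Near a moving wall, its viscous part may have either sign, whereas its inertial part is repulsive. The bound $o(\eps^{-2})$ cannot be improved, see Subsection \ref{sec-opt}.

\section{Proof of Theorem \ref{th-lift}}\label{sec-lift}

By reflection we may assume that $j=b$. We keep the notation of Section \ref{sec-fluid} and we drop the index $j$.

\smallskip\noindent{\it Reductions.} We first check that changing $a$ changes $\cA$ and $\cM$ by bounded functions. For $\cM$ this is clear. For $\cA$, let $a'<a$, and let $I'\subset I$ and $\bar x'$ correspond to $a'$. The integrands in \eqref{xbar} and \eqref{AM} are bounded in $I\setminus I'$, uniformly in $\eps$. Hence \eqref{xbar} gives $|\bar x-\bar x'|\int_{I'}d^{-3}\le C$. It follows that $|\bar x-\bar x'|\int_{I'}d^{-2}\le C$, which proves the claim.

We may then take $a$ as small as required in the proof of Theorem \ref{th-fluid}. If $h\le0$ and $\eps_b(h)\ge a$, then $\cA$ and $\cM$ are bounded, and $|\cL|\le C\lambda$ by \eqref{far} and \eqref{lift} with a fixed $\varphi$. So we assume that $\eps=\eps_b(h)\le a$ and we use the decomposition \eqref{decomp}. We write $\psi=\psi^Q$, $s=\nabla^\perp\psi$ and $v=\nabla^\perp\zeta$. For $\varphi\in H^2_0(R)$ and $w=\nabla^\perp\varphi$, an integration by parts gives
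\begin{equation}\label{split}
\cN(u;w)=\mu\int_RD^2\zeta:D^2\varphi+\mu\int_RD^2\psi:D^2\varphi+\int_R(s\cdot\nabla s)\cdot w-\mathcal R(w),
\end{equation}
where
\[
\mathcal R(w)=\int_R\big[(v\cdot\nabla w)\cdot s+(s\cdot\nabla w)\cdot v+(v\cdot\nabla w)\cdot v\big].
\]

\noindent{\it A weighted estimate.} We claim that
\begin{equation}\label{weighted}
X:=\|d^{-1/2}D^2\zeta\|_G\le C\lambda .
\end{equation}
Note that $X$ is finite, since $d\geq\eps$. Take $\chi_1\in C^\infty(\mathbb R;[0,1])$, equal to $1$ on $[0,a/3]$ and to $0$ on $[2a/3,\infty)$. The weight $\omega:=\chi_1(g)/d$ has compact support in $I$ and, by \eqref{geom},
\[
d^{-1}-3/a\le\omega\le d^{-1},\qquad|\omega'|\le Cd^{-3/2},\qquad|\omega''|\le Cd^{-2}.
\]
Let $\varphi=\omega\zeta$ in $G$ and $\varphi=0$ in $R\setminus G$. Since $\zeta$ and $\nabla\zeta$ vanish on $\partial B_h$, we have $\varphi\in\cV_h$ and $q(\varphi)=0$. Thus \eqref{split} vanishes. By \eqref{poinc},
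\[
\|D^2\varphi-\omega D^2\zeta\|_G\le C\|d^{-3/2}\nabla\zeta\|_G+C\|d^{-2}\zeta\|_G\le CX .
\]
Recalling that $\|D^2\zeta\|\le C\lambda$, and using \eqref{poinc} once more, we infer that
\[
\int_RD^2\zeta:D^2\varphi\ge X^2-C\lambda^2-C\lambda X,\qquad\|d^{-1/2}w\|_G\le\|d^{1/2}\nabla w\|_G\le CX .
\]
We now bound the other terms of \eqref{split}. By \eqref{mixed}, \eqref{reyn} and \eqref{resid},
\[
\Big|\int_RD^2\psi:D^2\varphi\Big|\le C\|d^{-1/2}\psi_{xx}\|_G\,\|d^{1/2}D^2\varphi\|_G\le C\lambda X,
\]
\[
\Big|\int_R(s\cdot\nabla s)\cdot w\Big|\le\|d^{1/2}s\cdot\nabla s\|_G\,\|d^{-1/2}w\|_G\le C\lambda^2X .
\]
Moreover, \eqref{mbounds}, \eqref{poinc} and the Sobolev inequality give
\[
\big\|d^{-1/2}|s||v|\big\|_G\le C\lambda\|v/d\|_G\le C\lambda^2,\qquad\big\|d^{-1/2}|v|^2\big\|_G^2\le\|v/d\|_G\|v\|_{L^6(R)}^3\le C\lambda^4,
\]
so that $|\mathcal R(w)|\le C\lambda^2X$. Altogether $X^2\le C\lambda X+C\lambda^2$, and \eqref{weighted} follows.

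\smallskip\noindent{\it The bounded terms.} From now on $\varphi:=(x-\bar x)\Theta$. By \eqref{lift}, the lift equals \eqref{split}. The function $\varphi$ satisfies the same bounds as $\Theta$, both in $R\setminus G$ and in $G$. Therefore the contribution of $R\setminus G$ to each integral is $O(\lambda)$.

We rewrite the first integral in \eqref{split} by means of \eqref{mixed}, with $\varphi$ in place of $\psi$ and $\zeta$ in place of $\varphi$. In $G$, the function $\varphi$ is cubic in $y$, so that $\int_G\varphi_{yy}\zeta_{yy}=0$ by \eqref{cubic}. Since $|\varphi_{xx}|\le C/d$ in $G$ and $\|d^{-1/2}\|_G^2=|I|$, we obtain from \eqref{weighted}
\[
\Big|\int_RD^2\zeta:D^2\varphi\Big|\le C\lambda+C\int_G\frac{|D^2\zeta|}{d}\le C\lambda+CX\le C\lambda .
\]
Since $|\nabla w|\le Cd^{-2}$ in $G$, by \eqref{poinc}, \eqref{mbounds} and \eqref{weighted} we also have
\[
|\mathcal R(w)|\le C\lambda^2+C\|d^{-1/2}m\|_G\|d^{-3/2}v\|_G+C\|v/d\|_G^2\le C\lambda^2 .
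\]
Finally, \eqref{point} and \eqref{mbounds} give $\int_G|\psi_{xx}\varphi_{xx}|\le C\lambda$ and $\int_G|(s\cdot\nabla s)_2w_2|\le C\lambda^2$. Thus
\begin{equation}\label{reduced}
\cL=\mu\int_G(\psi_{yy}\varphi_{yy}+2\psi_{xy}\varphi_{xy})+\int_G(\psi_y\psi_{xy}-\psi_x\psi_{yy})\varphi_y+O(\lambda).
\end{equation}

\noindent{\it The explicit terms.} Let $\eta=y/d$, $\xi=Q/d-\lambda U/3$ and $T(\eta)=\eta P'(\eta)$. Since $S-\eta S'=T/3$, in $G$ we have
\begin{gather*}
\psi_x=-d'\xi T,\qquad\psi_{xy}=-\frac{d'}d\,\xi T',\qquad\psi_y=\lambda US'+\frac QdP',\qquad\psi_{yy}=\frac1d\Big(\lambda US''+\frac QdP''\Big),\\
\varphi_y=\frac{x-\bar x}{d}\,P',\qquad\varphi_{xy}=\frac{P'}d-(x-\bar x)\frac{d'}{d^2}\,T' .
\end{gather*}
Direct computations give
\[
\int_0^1(T')^2=\frac{24}5,\quad\int_0^1P'T'=\frac35,\quad\int_0^1(S'T'-S''T)P'=\frac37,\quad\int_0^1(P'T'-P''T)P'=\frac{54}{35}.
\]
By these formulas and \eqref{cubic}, for a.e.\ $x\in I$ the viscous term is
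\[
\int_0^d(\psi_{yy}\varphi_{yy}+2\psi_{xy}\varphi_{xy})\dd y=(x-\bar x)\Big(12Q\,\frac{1+\frac45|d'|^2}{d^3}-6\lambda U\,\frac{1+\frac8{15}|d'|^2}{d^2}\Big)-\frac65\,\frac{d'}d\,\xi .
\]
The last term is the derivative of a function of $d$. Its integral over $I$ vanishes, because $d=\eps+a$ at both ends of each component of $I$. The remaining term containing $Q$ also has zero integral, by \eqref{xbar}. Hence the first integral in \eqref{reduced} equals $-\lambda U\cA(\eps)$.

For the inertial term we find
\[
\int_0^d(\psi_y\psi_{xy}-\psi_x\psi_{yy})\varphi_y\dd y=-(x-\bar x)\frac{d'}d\,\xi\Big(\frac37\lambda U+\frac{54}{35}\frac Qd\Big)=(x-\bar x)\,\partial_x\big(Z(d)\big),
\]
where
\[
Z(t)=\frac{\lambda^2U^2}7\log t-\frac3{35}\frac{\lambda UQ}{t}+\frac{27}{35}\frac{Q^2}{t^2}.
\]
We integrate by parts on each component of $I$ and we use \eqref{mbounds}. The second integral in \eqref{reduced} then equals
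\[
\int_I\big(Z(\eps+a)-Z(d)\big)\dd x=\lambda^2U^2\cM(\eps)+O(\lambda^2).
\]
Since $\sigma_b=-1$, this proves \eqref{expansion}.

\smallskip\noindent{\it Size of the coefficients.} The bound on $\cM$ follows from $d\ge\eps$. By \eqref{geom} and \eqref{xbar}, both $\int_I|d'|^2d^{-2}$ and $\eps\int_I(x-\bar x)d^{-3}$ are $O(\eps^{-1})$. Therefore
\begin{equation}\label{Asimple}
\cA(\eps)=\frac6{\eps^2}\int_I(x-\bar x)\,\nu^2(1-\nu)\dd x+O(\eps^{-1}),\qquad\nu:=\frac\eps{\eps+g}\in(0,1].
\end{equation}
As $\eps\to0$, the function $\nu$ converges pointwise to the characteristic function of $\{g=0\}$. So $\nu^2(1-\nu)\to0$ everywhere, and $\cA(\eps)=o(\eps^{-2})$ by dominated convergence.\qed

\section{Proofs of Theorems \ref{th-main}, \ref{th-body} and \ref{th-exist}}\label{sec-proof}

\subsection{Dependence of the global force on the position}

The solutions to \eqref{FSI} correspond to the zeros of the possibly multi-valued global force
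\[
\cG(\lambda,h):=f(h)-\cL(\lambda,h).
\]
We first move the problem to a fixed space. Let $\cK\subset\cH$ be a compact interval containing $0$. Let $\Xi\in C_c^\infty(R)$ be equal to $x_1$ in a neighborhood of $\bigcup_{h\in\cK}B_h$, and let $\Phi_h$ be the flow at time $h$ of the field $-\nabla^\perp\Xi$. It preserves $\Xi$, it is the identity outside the support of $\Xi$, and $\Phi_h(B)=B_h$ for $h\in\cK$. Hence $\varphi\mapsto\varphi\circ\Phi_h^{-1}$ is an isomorphism from $\cV_0$ onto $\cV_h$.

Let $\psi_*=\theta_r\Psi$, with $r$ so small that $\psi_*=0$ on the support of $\Xi$. Put $D_h\psi:=\nabla^\perp(\psi\circ\Phi_h^{-1})$ and
\[
\mathfrak a_h(\psi,\varphi)=\mu\int_R\nabla D_h\psi:\nabla D_h\varphi,\qquad\mathfrak b_h(\psi,\tilde\psi,\varphi)=-\int_R(D_h\psi\cdot\nabla D_h\varphi)\cdot D_h\tilde\psi .
\]
After a change of variables, these are integrals of derivatives of their arguments, with coefficients which are smooth in $h$ and in space. So they depend smoothly on $h$, as bounded multilinear forms on $H^2(R)$. Moreover, $\mathfrak a_h$ is coercive on $\cV_0$. The solutions to \eqref{BVP} are the fields $u=D_h\psi$, with $\psi=\lambda\psi_*+\varphi$ and $\varphi\in\cV_0$, such that
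\begin{equation}\label{fixed}
\mathfrak a_h(\psi,\cdot)+\mathfrak b_h(\psi,\psi,\cdot)=0\qquad\text{in }\cV_0'.
\end{equation}
Their lift is $\mathfrak a_h(\psi,\Xi)+\mathfrak b_h(\psi,\psi,\Xi)$, a smooth function of $(\lambda,h,\varphi)$.

The next statement is essentially contained in \cite[Section 5]{BG}. We include a short proof, adapted to weak solutions.

\begin{proposition}\label{local}
There exists $\Lambda_2\in(0,\Lambda)$ such that, for $\lambda\in[0,\Lambda_2)$, problem \eqref{FSI} has exactly one solution with $|h|\le h_0$. Its position $\mathfrak h(\lambda)$ is Lipschitz continuous, $\mathfrak h(0)=0$, and $\cG(\lambda,-h_0)<0<\cG(\lambda,h_0)$.
\end{proposition}

\begin{proof}
Take $\cK=[-h_0,h_0]$. At $\lambda=0$, $\varphi=0$, the linearization of \eqref{fixed} with respect to $\varphi$ is the isomorphism defined by $\mathfrak a_h$. By the Implicit Function Theorem and the uniqueness in Theorem \ref{th-fluid}, $\cL$ is a smooth function on $[0,\Lambda_2]\times\cK$ for some $\Lambda_2\in(0,\Lambda)$. Since $\cL(0,\cdot)=0$, we have $|\cL|+|\partial_h\cL|\le C\lambda$ and $|\partial_\lambda\cL|\le C$ there.

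Reducing $\Lambda_2$, we obtain from \eqref{f} that $\cG(\lambda,\cdot)$ has the stated signs at $\pm h_0$, and that its difference quotients are at least $\gamma/2$. Hence it has exactly one zero $\mathfrak h(\lambda)$, and $\frac\gamma2|\mathfrak h(\lambda)-\mathfrak h(\lambda')|\le C|\lambda-\lambda'|$.
\end{proof}

The intermediate value property remains true when $\cG$ is multi-valued.

\begin{proposition}\label{ivp}
Let $\lambda\ge0$ and $h_1,h_2\in\cH$. If $\cG(\lambda,h_1)<0<\cG(\lambda,h_2)$, then \eqref{FSI} has a solution with $h$ strictly between $h_1$ and $h_2$.
\end{proposition}

\begin{proof}
Take $\cK$ containing $0,h_1,h_2$. Inverting $\mathfrak a_h$, we write \eqref{fixed} as $\varphi=\mathcal T(\lambda,h,\varphi)$ in $\cV_0$. The map $\mathcal T$ is completely continuous, because $H^2(R)$ embeds compactly in $W^{1,4}(R)$. By \eqref{far}, the fixed points of $\mathcal T(\lambda',h,\cdot)$ are uniformly bounded for $\lambda'\in[0,\lambda]$ and $h\in\cK$. Since $\mathfrak b_h(\varphi,\varphi,\varphi)=0$, the only fixed point of $t\mathcal T(0,h,\cdot)$, for $0\le t\le1$, is $0$. Hence $\mathrm{Id}-\mathcal T(\lambda,h,\cdot)$ has degree $1$ on large balls.

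The continuation theorem of Leray and Schauder \cite{LS} states that, if a completely continuous family on a compact interval has a bounded set of fixed points and nonzero degree, then this set contains a connected subset joining the two ends of the interval. We thus obtain a connected set of solutions $(h,\varphi)$ to \eqref{fixed} which joins $h=h_1$ to $h=h_2$ and has $h$ between these values. On this set the global force is continuous and changes sign.
\end{proof}

\subsection{Conclusion of the proofs}

Below, the functions $F_j,\cA_j,\cM_j$ are evaluated at $\eps_j(h)$. For $\sigma_jh\ge h_0$ we have $F_j\ge\gamma h_0$ and, by Theorem \ref{th-lift},
\begin{equation}\label{G}
\sigma_j\cG(\lambda,h)=F_j-\mu\lambda U_j\cA_j+\lambda^2U_j^2\cM_j+O(\lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th-body}]
(i) Choose $\vartheta<1$ and $N$ such that, for both $j$, the supremum in the definition of $\vartheta_j$ is at most $\vartheta$. Let $\sigma_jh\ge h_0$. If $U_j\cA_j<NF_j$, then $\mu\lambda U_j\cA_j\le\mu\lambda NF_j$. Otherwise,
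\[
\mu\lambda U_j\cA_j-\lambda^2U_j^2\cM_j\le\frac{\mu^2\cA_j^2}{4\cM_j}\le\vartheta F_j .
\]
In both cases $\sigma_j\cG\ge(1-\max\{\vartheta,\mu\lambda N\})F_j-C\lambda$, which is positive for $\lambda$ small, uniformly in $h$. So there are no equilibria with $|h|\ge h_0$, and we conclude by Proposition \ref{local}.

For (ii) and (iii) we use the following observation. Assume that $\lambda<\Lambda_2$ and that $\sigma_j\cG(\lambda,h)<0$ for some $h$ with $\sigma_jh\geq h_0$. Then Propositions \ref{local} and \ref{ivp} give an equilibrium with $|h|\le h_0$ and another one with $|h|>h_0$.

(ii) Let $1<\vartheta<\vartheta_j$. For each $n$ there is a position $h_n$ at which $U_j\cA_j\ge nF_j$ and $\mu^2\cA_j^2\ge4\vartheta\cM_jF_j$. Put $\lambda_n=2\vartheta F_j/(\mu U_j\cA_j)$, so that $0<\lambda_n\le2\vartheta/(\mu n)$. Then $\mu\lambda_nU_j\cA_j=2\vartheta F_j$ and $\lambda_n^2U_j^2\cM_j\le\vartheta F_j$. By \eqref{G},
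\[
\sigma_j\cG(\lambda_n,h_n)\le(1-\vartheta)F_j+C\lambda_n<0\qquad\text{for large }n.
\]

(iii) For fixed $\lambda\in(0,\Lambda_2)$, \eqref{G} gives $\sigma_j\cG\le C(F_j+\cM_j)-\mu\lambda U_j\cA_j$. By assumption, this is negative for some $h$.

The last statement follows from (i) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}(i)]
If $U_j=0$, then \eqref{crit} is trivial. If $U_j\ne0$, it follows from \eqref{growth} and $\cA_j=o(\eps^{-2})$. Hence $\vartheta_b=\vartheta_t=0$ and Theorem \ref{th-body}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-exist}]
Fix $\lambda>0$; for $\lambda=0$ we take $h=0$. By \eqref{G}, $\sigma_j\cG\ge F_j-C(1+|U_j\cA_j|)$. Since $\cA_j=o(\eps^{-2})$, the assumptions provide, for each $j$, a position close to $\Gamma_j$ at which $\sigma_j\cG>0$. We conclude by Proposition \ref{ivp}.
\end{proof}

\subsection{Optimality of the exponent}\label{sec-opt}

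\begin{proof}[Proof of Theorem \ref{th-main}(ii)]
Assume that $U_j\ne0$ and that $\eps_n^2F_j(\eps_n)\to0$ along a sequence $\eps_n\to0$, with $\eps_n<1$. Reflecting the body across $x_1=0$ changes the sign of $\cA_j$, so we may assume that $U_j>0$. Let
\[
t_n:=\max\big\{\eps_nF_j(\eps_n)^{1/2},\,|\log\eps_n|^{-1/2}\big\}.
\]
Then $t_n\to0$ and $\eps_n/t_n\to0$. Passing to a subsequence, we may assume that $t_{n+1}\le t_n/4$ and $\eps_{n+1}/t_{n+1}\le\eps_n/(2t_n)$.

Let $\Upsilon\in C^\infty(\mathbb R)$ be convex, with $\Upsilon(t)=0$ for $t\le1$ and $\Upsilon(t)=t-2$ for $t\ge3$. Note that $0\le\Upsilon(t)\le t$ for $t\ge0$. Define
\[
g_+(t):=\sum_n\eps_n\Upsilon(t/t_n).
\]
Since $\eps_{n+1}\le\eps_n/8$, we have $\sum_n\eps_nt_n^{-k}\le\sum_n\eps_n|\log\eps_n|^{k/2}<\infty$ for every $k$. Hence $g_+$ is smooth and convex, it vanishes for $t\le0$, and it is positive for $t>0$. On the interval $[3t_n,4t_n]$, the terms with index less than $n$ vanish, the $n$-th term lies between $\eps_n$ and $2\eps_n$, and the following ones add up to at most $4\eps_n$. Therefore
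\begin{equation}\label{plateau}
\eps_n\le g_+\le6\eps_n\qquad\text{in }[3t_n,4t_n].
\end{equation}

Fix a small $\ell>0$. In a small neighborhood of $[-\ell,\ell]$ we prescribe the profile
\[
g_j(x)=e^{1/(x+\ell)}\ \text{ for }x<-\ell,\qquad g_j(x)=0\ \text{ for }|x|\le\ell,\qquad g_j(x)=g_+(x-\ell)\ \text{ for }x>\ell .
\]
This is a smooth convex arc. We complete it to the boundary of a smooth convex body in $R$ with the given $\delta_b,\delta_t$, and we take $a$ so small that $I_j$ lies in that neighborhood.

Multiplying \eqref{xbar} by $\eps^3$ and using dominated convergence, we see that $\bar x\to0$ as $\eps\to0$. We now evaluate the integral in \eqref{Asimple} at $\eps=\eps_n$, for large $n$. The integrand vanishes for $|x|\le\ell$ and is nonnegative for $x>\ell$. By \eqref{plateau}, it is at least $c>0$ on an interval of length $t_n$. For $x<-\ell$, either $g_j\ge\sqrt{\eps_n}$, in which case $\nu^2\le\eps_n$, or $x$ lies in an interval of length $2/|\log\eps_n|\le2t_n^2$. It follows that
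\[
\eps_n^2\cA_j(\eps_n)\ge ct_n-Ct_n^2,\qquad\text{whereas}\qquad\eps_n^2\big(F_j(\eps_n)+\cM_j(\eps_n)\big)\le Ct_n^2 .
\]
Hence $U_j\cA_j/(F_j+\cM_j)\to+\infty$ along $\eps_n$, and Theorem \ref{th-body}(iii) applies.
\end{proof}

\begin{remark}
Only a short arc of $\partial B$ was used. Giving up convexity if necessary, one may complete this arc so that the barycenter is at the origin, as in \cite{BG}. The proof also shows that $o(\eps^{-2})$ in Theorem \ref{th-lift} cannot be replaced by $O(F(\eps))$ for any fixed positive function $F=o(\eps^{-2})$.
\end{remark}

\section{Symmetric configurations}\label{sec-sym}

The two reflections of the channel have different effects. Symmetry of the body about a vertical line removes the attraction of the walls. Symmetry about the horizontal axis determines the equilibrium position, as in \cite[Theorem 6.1]{BG}.

\begin{theorem}\label{th-sym}
Let $f$ satisfy \eqref{f}.
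\begin{itemize}
\item[(i)] If $B$ is symmetric about a vertical line, then \eqref{U} holds for any $U_b$ and $U_t$.
\item[(ii)] Assume that $B$ is symmetric about $x_2=0$ and that $V_{\rm in},V_{\rm out}$ are even. If \eqref{U} holds, then $\mathfrak h(\lambda)=0$ for all small $\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{xbar}, $\bar x$ is the abscissa of the axis of symmetry. Then $\cA_b=\cA_t=0$ and Theorem \ref{th-body}(i) applies.

(ii) For $h=0$ and $\lambda<\Lambda$, the unique solution to \eqref{BVP} coincides with its reflection across $x_2=0$. This reflection changes the sign of the lift, so $\cL(\lambda,0)=0=f(0)$.
\end{proof}

For instance, a disk held by a linear spring has a unique equilibrium in any small flow, whether the walls move or not.

\section{An application: smooth profiles and the deck of a bridge}\label{sec-appl}

We conclude by computing $\cA_j$ and $\cM_j$ in two cases. The first is the generic one among smooth bodies. The second is a polygon with rounded corners and with a side parallel to the wall, such as the cross-section of the deck of a bridge considered in \cite[Section 7]{BG}.

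\begin{proposition}\label{prop-ex}
The following expansions hold as $\eps\to0$.
\begin{itemize}
\item[(a)] Assume that $g_j$ has a single zero $x_0$, that it is smooth near $x_0$, and that $g_j(x_0+t)=\kappa_2t^2+\kappa_3t^3+O(t^4)$ with $\kappa_2>0$. Then
\[
\cA_j(\eps)=-3\pi\,\kappa_3\,\kappa_2^{-5/2}\,\eps^{-1/2}+O(1),\qquad\cM_j(\eps)=O(1).
\]
\item[(b)] Assume that $g_j$ vanishes exactly on a segment of length $2\ell>0$, and that $\partial B$ continues with circular arcs of radii $r_-$ on the left and $r_+$ on the right. Then
\[
\cA_j(\eps)=\Big(\frac{3\pi}8\,\ell\,\big(\sqrt{2r_+}-\sqrt{2r_-}\big)+o(1)\Big)\eps^{-3/2},\qquad\cM_j(\eps)=\frac{2\ell}7|\log\eps|+O(1).
\]
If $r_+=r_-$, then $\cA_j$ is bounded.
\end{itemize}
\end{proposition}

\begin{proof}
As shown in Section \ref{sec-lift}, we may take $a$ small. The claims on $\cM_j$ follow from the integrability of $\log g_j$ on $I_j\cap\{g_j>0\}$.

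(a) Let $x_0=0$. We use the smooth change of variables $x=x(t)$ such that $g_j=t^2$, for $|t|<\sqrt a$. Then
\[
x=\alpha_1t+\alpha_2t^2+O(t^3),\qquad\alpha_1=\kappa_2^{-1/2},\qquad\alpha_2=-\frac{\kappa_3}{2\kappa_2^2},
\]
and $|d'|^2=4t^2/\dot x^2$. For any constant $k$, the even parts of $(1+k|d'|^2)\dot x$ and $(1+k|d'|^2)x\dot x$ are $\alpha_1+O(t^2)$ and $3\alpha_1\alpha_2t^2+O(t^4)$. The odd parts do not contribute to \eqref{xbar} and \eqref{AM}. Recall that
\[
\int_{\mathbb R}\frac{\mathrm dt}{(1+t^2)^2}=\int_{\mathbb R}\frac{t^2\dd t}{(1+t^2)^2}=\frac\pi2,\qquad\int_{\mathbb R}\frac{\mathrm dt}{(1+t^2)^3}=3\int_{\mathbb R}\frac{t^2\dd t}{(1+t^2)^3}=\frac{3\pi}8 .
\]
We find $\bar x=\alpha_2\eps+O(\eps^2)$ and then $\cA_j=6(\frac{3\pi}2-\frac\pi2)\alpha_1\alpha_2\,\eps^{-1/2}+O(1)$.

(b) Let the segment be $[-\ell,\ell]$, so that $\bar x\to0$. In \eqref{Asimple} we substitute $x=\pm(\ell+t\sqrt{2r_\pm\eps})$ on the two arcs. Then $g_j/\eps\ge t^2$ and $g_j/\eps\to t^2$. The expansion follows by dominated convergence, since $\int_0^\infty t^2(1+t^2)^{-3}\dd t=\pi/16$. If $r_+=r_-$, then $\cA_j=0$ by symmetry.
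\end{proof}

Combining this with parts (i) and (iii) of Theorem \ref{th-body}, we obtain the exact requirement on the restoring force.

\begin{corollary}
Let $f$ satisfy \eqref{f}, and let each profile facing a moving wall be of type (a) or (b). Then \eqref{U} holds if and only if, at each moving wall $\Gamma_j$,
\begin{itemize}
\item in case (a), either $U_j\kappa_3\ge0$ or $\liminf_{\eps\to0}\eps^{1/2}F_j(\eps)>0$;
\item in case (b), either $U_j(r_+-r_-)\le0$ or $\liminf_{\eps\to0}\eps^{3/2}F_j(\eps)>0$.
\end{itemize}
If this condition fails, there are at least two equilibria for every sufficiently small $\lambda>0$.
\end{corollary}

In particular, a deck whose corners are all rounded with the same radius has a unique equilibrium in a small Couette flow, under any force satisfying \eqref{f}. If the deck has sharp corners, the bound $|d'|^2\le Cd$ in \eqref{geom} fails and our proof does not apply. We do not know whether the lift stays bounded near a wall at rest for every Lipschitz body.

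\end{document}
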